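\documentclass[prl,aps,onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Universal Scaling and Decay Laws in Three-Wave Kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isotropic 3-wave kinetic equation with a constant interaction kernel describes aggregation accompanied by non-linear fragmentation. Connaughton and Krapivsky assumed that its decaying solutions become self-similar and inferred that the total wave action falls off as $3(\ln t)^2/(\pi^2t)$. We prove this scaling hypothesis for every discrete initial spectrum of finite energy $E$, with a scaling function that does not depend on the initial data. We also prove the decay law and find its next two terms. The wave action equals $3[\ln(Et)+\kappa\ln\ln t+\mathrm{const}+o(1)]^2/(\pi^2t)$, where $\kappa=12\zeta(3)/\pi^2-1$ and the constant is universal. The same double logarithm appears in the divergence of the scaling function. At each fixed frequency the spectrum approaches equipartition, with temperature $6\ln t/(\pi^2t)$.
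\end{abstract}

\pacs{47.35.-i, 82.20.-w, 05.20.Dd}
\maketitle

A field of weakly interacting dispersive waves is described statistically by a kinetic equation for its spectrum \cite{ZLF}. The stationary solutions of such equations, equilibria and Kolmogorov--Zakharov cascades, can be written down exactly. Time-dependent solutions are usually studied by postulating self-similarity \cite{FS,CN}. Rigorous large-time results for 3-wave equations are mostly qualitative. For acoustic kernels, energy has been shown to escape to infinite frequency \cite{SofferTran} and the spectrum to tend locally to zero \cite{StaffilaniTran}. For a closely related quadratic equation, Kierkels and Vel\'azquez constructed self-similar solutions and left their stability open \cite{KV}. In this paper we show, for the simplest model of decaying wave turbulence, that all solutions become self-similar, and we determine how they decay.

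Aggregation kinetics has a well-developed scaling theory \cite{Leyvraz}. For the Smoluchowski equation with a constant kernel, the approach to scaling is completely understood by means of the Laplace transform \cite{MP}. Connaughton \cite{Con} showed that isotropic 3-wave kinetics is an aggregation process with collision-induced fragmentation. Connaughton and Krapivsky \cite{CK} used this to predict logarithmic decay laws for the constant kernel, and supported them numerically. The fragmentation terms do not close under the Laplace transform, and to our knowledge these predictions have been neither proved nor refined.

In the model of Ref.~\cite{CK} the frequencies are integers $k\ge1$, and the unforced spectrum $N_k(t)\ge0$ obeys
\begin{equation}\label{wke}
\dot N_k=\frac12\sum_{i+j=k}N_iN_j+\sum_{i\ge1}N_iN_{k+i}-N_k\Big(N_k+2\sum_{i<k}N_i\Big).
\end{equation}
Equivalently, for sequences $\phi$ of at most linear growth with $\phi_0=0$,
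\begin{equation}\label{weak}
\frac{d}{dt}\sum_k\phi_kN_k=\frac12\sum_{i,j}N_iN_j\big(\phi_{i+j}+\phi_{|i-j|}-2\phi_{i\vee j}\big).
\end{equation}
Here $\vee$ and $\wedge$ denote maximum and minimum. The total wave action is $N(t)=\sum_kN_k$, and the energy $E=\sum_kkN_k$ is conserved. The right-hand side of Eq.~\eqref{wke} is a bounded quadratic map on sequences with $\sum k|N_k|<\infty$, and the flow preserves positivity. Data of finite energy therefore give a unique global solution.

The set of $k$ for which $N_k(t)>0$ at all $t>0$ contains the initial support and is closed under sums and positive differences. It thus consists of the multiples of the greatest common divisor $d$ of the initial support. The sequence $N_{dk}$ again solves Eq.~\eqref{wke}, with energy $E/d$. We lose nothing by measuring frequencies in units of $d$, and from now on $d=1$.

Assuming a scaling form $N_k\simeq s^{-2}F(k/s)$ and an ansatz for the divergence of $F$, Ref.~\cite{CK} obtained $F\propto x^{-1}\ln(1/x)$, $N\sim3(\ln t)^2/(\pi^2t)$ and $N_1\sim6\ln t/(\pi^2t)$. Our result needs neither assumption. Write $\zeta_2=\pi^2/6$ and $\zeta_3=\zeta(3)$, let $\gamma$ be Euler's constant, and put
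\begin{equation}\label{kappa}
\kappa=2\zeta_3/\zeta_2-1=0.4615\ldots
\end{equation}
{\em There are a continuous nonincreasing function $F$ on $(0,\infty)$, with $\int_0^\infty xF\,dx=1$, and a constant $c_*$ such that every solution with $0<E<\infty$ satisfies, as $t\to\infty$,}
\begin{gather}
\sum_{k\ge1}k\,\Big|N_k(t)-\frac1{Et^2}F\Big(\frac k{Et}\Big)\Big|\to0,\label{R1}\\
N(t)=\frac3{\pi^2t}\big[\ln(Et)+\kappa\ln\ln t+c_*+\gamma+o(1)\big]^2,\label{R2}\\
N_k(t)\sim\frac6{\pi^2}\frac{\ln t}{kt}\quad\text{for each fixed }k.\label{R3}
\end{gather}
{\em As $x\to0$, the scaling function satisfies}
\begin{equation}\label{R4}
F(x)\sim\frac6{\pi^2}\frac{\ln(1/x)}x,\qquad
\int_x^\infty F=\frac3{\pi^2}\Big[\ln\frac1x+\kappa\ln\ln\frac1x+c_*+o(1)\Big]^2 .
\end{equation}

The proof rests on two structural properties of Eq.~\eqref{wke}. Sorting the spectrum in decreasing order produces a supersolution, which gives lower bounds. The collision term is concave when tested against convex sequences, which gives upper bounds. We establish these properties first, then prove Eq.~\eqref{R1}, and finally match the scaling region to low frequencies. Several classical ideas enter: comparison by rearrangement \cite{Talenti}, rescaling and compactness \cite{KaminVazquez}, strict $L^1$ contraction \cite{OR}, and Nash's logarithmic lower bound \cite{Nash}. The letters $c,C$ denote positive constants that may change from line to line.

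\medskip
We begin with the equation for the tail $G_k=\sum_{j\ge k}N_j$, which has $G_1=N$ and $\sum_kG_k=E$. Call $H_k-H_{k+1}$ the {\em spectrum} of a sequence $H$. For sequences $G,H$ with summable spectra $n,\tilde n$, define
\begin{gather}
(L_GH)_k=-\sum_{i,j}\chi_k(i,j)\,n_i\tilde n_j,\label{L1}\\
\chi_k(i,j)=\one(|i-j|<k\le i\vee j)-\one(i\vee j<k\le i+j).\nonumber
\end{gather}
Then $L_GH=L_HG$, and Eq.~\eqref{weak} reads $\dot G=Q(G)$ with $Q(G)=\frac12L_GG$. There is a second representation,
\begin{equation}\label{L2}
(L_GH)_k=\sum_{j\ne k}K^G_{kj}\,(H_j-H_k),\qquad K^G_{kj}=n_{|k-j|}-n_{k+j-1}.
\end{equation}
By bilinearity it suffices to check this when $n$ and $\tilde n$ are unit masses at $i$ and $j$. Both expressions then equal $-\one(|i-j|<k)$ for $k\le j$, and $\one(i<k\le i+j)-\one(i-j<k\le i)$ for $k>j$.

The kernel $K^G$ is symmetric, and it is nonnegative when $n$ is nonincreasing. The identity
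\begin{equation}\label{diff}
Q(G)-Q(H)=\tfrac12L_{G+H}(G-H)
\end{equation}
therefore gives a maximum principle for monotone spectra. Moreover,
\[
\sum_{k\le m}\chi_k(i,j)=\big(i+j+m-2\max(i,j,m)\big)_+
\]
is symmetric in $i,j,m$. Let $\la\cdot,\cdot\ra$ be the $\ell^2$ pairing, and let $\psi_m(k)=(m+1-k)_+$. The spectrum of $\psi_m$ is $\one(k\le m)$, which is nonincreasing. The symmetry then gives, for $H$ with {\em any} summable spectrum,
\begin{equation}\label{concave}
\la\psi_m,Q(H)\ra=\tfrac12\la H,L_{\psi_m}H\ra=-\tfrac14\sum_{j\neq k}K^{\psi_m}_{kj}(H_j-H_k)^2\le0 .
\end{equation}

Energy cannot run ahead of the scale $t$. To see this, apply Eq.~\eqref{weak} to $\phi_k=R^{-1}\sum_{m=1}^R(k-m)_+$. The bracket is at most $(i\wedge j)^2/R\le ij/R$, so $\sum_{k>R}G_k(t)\le\sum_k\phi_kN_k(0)+E^2t/(2R)$. The first term vanishes as $R\to\infty$. Replacing $R$ by $Rt$ gives
\begin{equation}\label{tight}
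\limsup_{t\to\infty}\sum_{k>Rt}G_k(t)\le\frac{E^2}{2R}.
\end{equation}

\medskip
A general spectrum is not monotone, so we sort it. For $t>0$ let $N^*$ be the nonincreasing rearrangement of the spectrum. Let $r_j$ be the rank of frequency $j$, so that $N_j=N^*_{r_j}$. Denote the tail and energy of $N^*$ by $G^*\le G$ and $E^*\le E$. We claim that for almost every $t$
\begin{equation}\label{super}
\dot G^*_k=Q(G^*)_k+P_k,\qquad P_k\ge2\sum_{i<j}N_iN_j\,\one(r_j<k\le r_i).
\end{equation}

Indeed, $G^*_k$ is the minimum of $\sum_{j\notin S}N_j$ over sets $S$ of size $k-1$. It is therefore Lipschitz in $t$, and where it is differentiable its derivative can be computed with the minimiser $S=\{j:r_j<k\}$ held fixed. With $\tilde S=S\cup\{0\}\cup(-S)$, Eq.~\eqref{weak} gives
\begin{equation}\label{sorted}
\dot G_k^*=\Big(\sum_{j\in S}N_j\Big)^2+2\sum_{\substack{i<j\\ i\notin S,\ j\in S}}N_iN_j-\frac14\sum_{i,j\in\mathbb Z\setminus\{0\}}N_{|i|}N_{|j|}\one_{\tilde S}(i+j).
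\end{equation}
The same expression, evaluated for $N^*$ and $S=\{1,\dots,k-1\}$, is $Q(G^*)_k$. Its first term is the same and its second term vanishes.

For the third term we use an inequality of Hardy and Littlewood \cite{HLP}. If three nonnegative even sequences on $\mathbb Z$ take their maxima at $0$, then $\sum_{i+j+m=0}a_ib_jc_m$ does not decrease when each is put in symmetrically decreasing order. (The statement for finite sequences extends to ours by truncation.) Set $N_0=\max_jN_j$ for this purpose. The added terms with $ij=0$ sum to $N_0^2+4N_0\sum_{j\in S}N_j$, which sorting does not change. So sorting can only increase the last sum in Eq.~\eqref{sorted}, and Eq.~\eqref{super} follows.

Since $\sum_kQ(G^*)_k=0$, summation gives
\begin{equation}\label{lyap}
\dot E^*=\sum_kP_k\ge2\sum_{i<j}N_iN_j(r_i-r_j)_+ .
\end{equation}
Thus $E^*$ increases to a limit $E_\infty\in(0,E]$, and the source $P$ is integrable over frequency and time.

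\medskip
We next construct an approximate solution at low frequencies. This is where $\kappa$ arises. Let $\mu_k$ be the signed measure with mass $\chi_k(i,j)/(ij)$ at the point $(u,v)=(\ln(i/k),\ln(j/k))$. Then
\begin{equation}\label{mu}
\int e^{(|u|+|v|)/4}\,d|\mu_k|\le C,\qquad \int d\mu_k=\zeta_2,\qquad\int(u+v)\,d\mu_k=4\zeta_3+O(k^{-1/2}).
\end{equation}
For the first relation, fix $i$. At most $2(i\wedge k)$ values $j\ge i$ have $\chi_k(i,j)\ne0$, and all lie within a factor $2$ of $i\vee k$. They carry mass $O(e^{-|u|}/i)$ and have $|v|\le|u|+\ln2$. The second relation is immediate for $k=1$. It extends to all $k$ because the right-hand side of Eq.~\eqref{wke} vanishes for $N_j=1/j$.

For the third relation, replace the sum by an integral. The strips $i\wedge j<1$, the unit cells cut by a discontinuity of $\chi_k$, and the variation within the other cells each contribute $O(k^{-1}\ln^2(2k))$. The limiting measure is $\mu_\infty=\chi_1(p,q)\,dp\,dq/(pq)$. Its negative part lies on the triangle $\Delta=\{p,q<1<p+q\}$, where
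\[
\iint_\Delta\frac{dp\,dq}{pq}=\zeta_2,\qquad\iint_\Delta\ln p\,\frac{dp\,dq}{pq}=-\int_0^1\frac{\ln p\,\ln(1-p)}p\,dp=-\zeta_3 .
\]
So the negative part contributes $2\zeta_3$. The substitution $(p,q)=(1/p',q'/p')$ maps the half $p>q$ of the positive part onto $\Delta$ and turns $\ln(pq)$ into $\ln q'-2\ln p'$. Each half thus contributes $\zeta_3$, and the total is $4\zeta_3$.

Introduce the functions
\begin{equation}\label{funcs}
\ell(y)=\ln(1+e^y),\qquad f=\frac{\ell+\kappa\ln(1+\ell)}{\zeta_2},\qquad\Phi(y)=\int_{-\infty}^yf,\qquad\rho=\sqrt{1+\ell}-1 .
\end{equation}
Given a parameter $b>0$, we evaluate them at $y=\ln(bt/k)$. If the derivatives of a smooth function $\Upsilon$ decay exponentially at $-\infty$, define its lattice version by
\[
\hat\Upsilon_k=\Upsilon(-\infty)+\sum_{j\ge k}j^{-1}\Upsilon'\big(\ln(bt/j)\big).
\]
It satisfies $t\partial_t\hat\Upsilon=\widehat{\Upsilon'}$ and $|\hat\Upsilon_k-\Upsilon(y)|\le k^{-1}\sup_{(-\infty,y]}|\Upsilon'+\Upsilon''|$.

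Our approximate solution is $A=\hat\Phi/t$, whose spectrum is $a_k=f(y)/(kt)$. The estimates from here to Eq.~\eqref{sigma} hold for $y\ge y_*$, a large absolute constant, uniformly in $b$, $t$ and $k$. We have $f(y-u)=f-uf'+O((u^2+|u|^3)/y)$. Hence Eqs.~\eqref{L1} and \eqref{mu} give
\[
t^2\big(\dot A-Q(A)\big)_k=f-\Phi+\tfrac12\zeta_2f^2-2\zeta_3ff'+O(1+yk^{-1/2}).
\]
Now insert
\begin{equation}\label{expand}
\zeta_2f=y+\kappa\ln y+O(1/y),\qquad\zeta_2f'=1+O(1/y),\qquad\zeta_2\Phi=\tfrac12y^2+\kappa y\ln y-\kappa y+O(\ln y).
\end{equation}
The terms in $y^2$ and $y\ln y$ cancel. The term in $y$ has coefficient $(1+\kappa-2\zeta_3/\zeta_2)/\zeta_2$, which vanishes by Eq.~\eqref{kappa}. Therefore
\begin{equation}\label{res}
t^2\big(\dot A-Q(A)\big)_k=O(\ln^2y+yk^{-1/2}).
\end{equation}

To absorb this error we need correctors for the linearised operator $\mathcal MU=t^2(\partial_t-L_A)(U/t)$. Call $\Upsilon$ {\em admissible} if its first three derivatives are bounded and decay exponentially at $-\infty$. Then
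\[
(\mathcal M\hat\Upsilon)_k=\Lambda_k\Upsilon+O(1/k),\qquad\Lambda_k\Upsilon=\Upsilon'-\Upsilon+\int f(y-u)\Upsilon'(y-v)\,d\mu_k ,
\]
with an error constant depending on $\Upsilon$. By Eq.~\eqref{mu} we can fix $\alpha\in(0,\frac18)$ with $\int(e^{\alpha|v|}-1)\,d|\mu_k|\le\zeta_2/4$ for all $k$. As $f$ is Lipschitz,
\begin{equation}\label{drift}
\tfrac23y\le\int f(y-u)q(v)\,d\mu_k\le\tfrac32y\qquad\text{whenever }|\ln q(v)|\le\alpha|v|.
\end{equation}
Let $Z_k=\sum_{j\ge k}j^{-1-\alpha}\ell'(\ln(bt/j))$. It obeys $0<Z_k\le Ck^{-\alpha}$ and $0\le t\dot Z\le Z$. We then have
\begin{equation}\label{corr}
\Lambda_k\rho=-\tfrac12\sqrt y+O(1),\qquad\Lambda_k\ell=\kappa\ln y+O(1)\ge0,\qquad(\mathcal MZ)_k\ge\tfrac12yk^{-\alpha}.
\end{equation}
The first two follow from Eq.~\eqref{mu}, since for $\Upsilon=\rho$ and $\Upsilon=\ell$ the integral in $\Lambda_k\Upsilon$ is $\zeta_2f\Upsilon'+O(1)$. The third follows from Eq.~\eqref{drift} with $q=e^{-\alpha v}$ and from $|1-\ell'(y-v)|\le e^{(v-y)/8}$.

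The last corrector is $\sigma(z)=1/(1+e^{\alpha z})$, where $z=y-\mathrm{const}$. The function $\ln|\sigma'|$ is $\alpha$-Lipschitz, and $\sigma\le2|\sigma'|/\alpha$ for $z\ge0$. So Eq.~\eqref{drift} gives
\begin{equation}\label{sigma}
\tfrac12y|\sigma'(z)|\le-\Lambda_k\sigma\le2y|\sigma'(z)|\qquad(z\ge0).
\end{equation}

\medskip
We can now bound an arbitrary solution from above. Define the average $[H]_m=\la\psi_m,H\ra/\la\psi_m,1\ra$. The {\em upper comparison principle} is as follows.

{\em Let $y_0\ge y_*$, and let $\Upsilon$ be admissible with $\Lambda_k\Upsilon\ge0$ for all $k$ and all $y\ge y_0$. Suppose that for $t\ge t_0$}
\begin{equation}\label{uphyp}
t[G]_m<[\hat\Phi-\hat\rho+\hat\Upsilon]_m\qquad\text{whenever }m\ge bte^{-y_0}.
\end{equation}
{\em Then there is a constant $C$ with $t[G]_m\le[\hat\Phi+\hat\Upsilon]_m+C$ for all $m\ge1$ and $t\ge t_0$.}

To prove it, we first show that
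\begin{equation}\label{cone}
L_A\psi_m=\sum_kM_{mk}\psi_k\qquad\text{with }M_{mk}\ge0\text{ for }k\ne m.
\end{equation}
Since $\ell(-\ln x)=\ln(1+1/x)$, the positive function $f(-\ln x)$ extends analytically to $\mathbb C\setminus(-\infty,0]$ and maps the upper half-plane into the lower one. Any such function that vanishes at infinity has the form $\int_{[0,\infty)}\nu(ds)/(x+s)$ with $\nu\ge0$ \cite{SSV}. Consequently $a_k$ is completely monotone in $k$, and $k^2a_k$ is nondecreasing.

Let $s_k=\sum_{j\le k}a_j$. Polarising Eq.~\eqref{wke} shows that $L_A\psi_m$ has the spectrum
\[
\beta_k=\begin{cases}s_{m-k}+s_{m+k}-s_k-s_{k-1}-2ka_k,&k\le m,\\[2pt] \sum_{j=1}^m(a_{k-j}+a_{k+j}-2a_k),&k>m,\end{cases}
\]
and $M_{mk}=\beta_k-\beta_{k+1}$. For $k>m$ this is nonnegative by complete monotonicity. For $k<m$ it equals
\[
(a_{m-k}-a_{m+k+1})+(2k+3)a_{k+1}-(2k-1)a_k .
\]
This is nonnegative because $a_{k+1}\ge k^2a_k/(k+1)^2$ and $k^2(2k+3)>(k+1)^2(2k-1)$. Since $L_A\psi_m\in\ell^1$, the series in Eq.~\eqref{cone} converges in $\ell^1$.

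Now put $tH=\hat\Phi-\hat\rho+\hat\Upsilon+C_2Z$. Provided $y_*$ was chosen large enough, Eqs.~\eqref{res} and \eqref{corr} show that for large $C_2$
\[
\dot H>Q(A)+L_A(H-A)\qquad\text{where }y\ge y_0.
\]
Let $W_m=\la\psi_m,G-H\ra$. It is negative for $m\ge bte^{-y_0}$. After increasing $C_2$, it is also negative for every $m$ at time $t_0$. Suppose that some $W_m$ reaches zero, and consider the first time this happens. Then $\dot W_m\ge0$, and $\psi_m$ is supported in the region $y\ge y_0$. But $Q(G)=Q(A)+L_A(G-A)+Q(G-A)$, so Eqs.~\eqref{concave} and \eqref{cone} give
\[
\dot W_m<\la\psi_m,L_A(G-H)\ra=\sum_kM_{mk}W_k\le0 .
\]
This contradiction proves the principle.

As a first application, take $\Upsilon=0$, $y_0=y_*$ and $t_0=1$. Since $\rho'\le\ell/2\le5f/6$, we have $\hat\Phi-\hat\rho\ge\Phi/6$. For $m\ge bte^{-y_*}$ it follows that
\[
\la\psi_m,\hat\Phi-\hat\rho\ra\ge\frac m{12}\Big\lfloor\frac{bte^{-y_*}}2\Big\rfloor\Phi(y_*),\qquad\text{while}\quad t\la\psi_m,G\ra\le mtE.
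\]
So Eq.~\eqref{uphyp} holds for large $b$. Using $G_k\le[G]_k$, we obtain
\begin{equation}\label{crude}
tG_k\le\Phi(y)+C(1+\ell(y))\qquad(k\ge1,\ t\ge1).
\end{equation}
A change of $b$ only changes the constant in this bound.

\medskip
Let us turn to the scaling limit of the sorted spectrum. Set $g_\lambda(\tau,x)=\lambda G^*_{\lceil\lambda x\rceil}(\lambda\tau)$. These functions are monotone in $x$. By Eqs.~\eqref{tight} and \eqref{crude}, their mass escapes neither to infinity nor to zero as $\lambda\to\infty$. Also $\sum_k|\chi_k(i,j)|=2(i\wedge j)$, so $\|Q(G^*)\|_1\le\sum_kG_k^2\le C/t$. The contribution of $P$ vanishes in the limit by Eq.~\eqref{lyap}. Hence every sequence $\lambda\to\infty$ has a subsequence along which $g_\lambda\to g$ in $L^1(dx)$, locally uniformly in $\tau>0$.

Each limit is convex and nonincreasing in $x$, lies in $L^2$, and has integral $E_\infty$. By convexity, $\lambda^2N^*_{\lceil\lambda x\rceil}\to n=-\partial_xg$ at the continuity points of $n$. We may pass to the limit in Eq.~\eqref{L1}. Indeed $N^*_k\le2E/k^2$, so pairs with $i\wedge j\le\delta\lambda$ contribute at most $Cx^{-2}\sum_{i\le\delta\lambda}G_i$ to $\lambda^2Q(G^*)$, which is uniformly small with $\delta$. Dominated convergence applies to the other pairs. Thus $\partial_\tau g=Q(g)=\frac12L_gg$, where now
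\begin{gather}
L_gh(x)=-\iint\chi_x(p,q)\,g'(p)h'(q)\,dp\,dq=\int_0^\infty K^g(x,x')\,[h(x')-h(x)]\,dx',\label{cont}\\
K^g(x,x')=n(|x-x'|)-n(x+x')\ge0 .\nonumber
\end{gather}
Both integrals converge absolutely, and agree by Fubini's theorem, when $g$ and $h$ are convex, integrable near zero and vanishing at infinity. For such functions $\iint K^g|h(x')-h(x)|\,dx\,dx'\le2\int gh$. The same splitting of pairs shows that $Q(g)$ is continuous in $x$.

The limit is unique. The limiting equation is invariant under dilations of $x$, so we normalise each limit to have unit integral by passing to $g(\tau,E_\infty x)$. Let $g,\tilde g$ be normalised limits of two solutions, which may be the same solution, and put $h=g-\tilde g$. By Eqs.~\eqref{diff} and \eqref{cont},
\begin{equation}\label{contract}
\frac d{d\tau}\int h_+\,dx=-\frac12\iint_{h(x)>0\ge h(x')}K^{g+\tilde g}(x,x')\,[h(x)-h(x')]\,dx\,dx'\le0 .
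\end{equation}
The set of limits of each solution is compact and is invariant under $g\mapsto\lambda g(\lambda\tau,\lambda x)$. Choose the pair that maximises $\int h_+$ at $\tau=1$. By invariance, $\int h_+$ is no larger at earlier times. The right-hand side of Eq.~\eqref{contract} therefore vanishes at some $\tau<1$.

At that time choose $z>0$ in the support of the measure $-dn$. Given $x_0>0$, put $x_1=x_0\vee z$. Then $|x_0-x_1|<z<x_0+x_1$, so $K^g>0$ near $(x_0,x_1)$. It follows that $\one(h>0)$ is almost everywhere constant near every $x_0$, and hence on $(0,\infty)$. As $\int h=0$, we get $h_+=0$. The maximum is thus zero, and all normalised limits coincide.

By invariance the unique limit is self-similar. We have found a function $F$, independent of the solution, such that
\begin{equation}\label{limit}
tG^*_{\lceil tx\rceil}(t)\to g(x)=\int_{x/E_\infty}^\infty F,\qquad g-xn=-Q(g),\qquad n=-g'.
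\end{equation}
The convergence holds in $L^1$ and uniformly away from $x=0$. The equation shows that $n$ is continuous. It also shows that $g(0+)=\infty$. Otherwise $n$ would be integrable, so $xn$ and $Q(g)$ would vanish as $x\to0$, because $\chi_x$ is supported in $|p-q|<x$. This would force $g\equiv0$.

\medskip
To return to the original spectrum we must show that $E_\infty=E$. The main step is that few frequencies are nearly empty. {\em For any $\epsilon,R>0$ there is $\eta>0$ such that, for all large $t$,}
\begin{equation}\label{fill}
\#\{k\le Rt:\ N_k(t)<\eta/t^2\}\le\epsilon t .
\end{equation}

We may take $\epsilon$ small and $R$ large. Let $T$ be large, let $t\in[T,2T]$, and let $I$ be the set of integers in $(\epsilon T,2RT]$. Call $k$ {\em occupied} if $N_k\ge c_0/T^2$. For a suitable $c_0>0$, each of $I$ and $[1,\epsilon T]$ contains at least $cT$ occupied frequencies, as we now check.

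By Eq.~\eqref{limit} there are $x_0,c_0>0$ such that all frequencies of rank at most $x_0T$ are occupied. At most $ET/(c_0R)$ of them lie beyond $2RT$, which settles the case of $I$. Since $g(0+)=\infty$, there is $\delta>0$ such that the ranks between $\delta T$ and $x_0T$ carry wave action at least $(E/\epsilon+1)/T$. At most $E/(\epsilon T)$ of this lies beyond frequency $\epsilon T$, and each such rank carries at most $2E/(\delta T)^2$. This settles the case of $[1,\epsilon T]$. We also have $N_1\ge c/T$, because $\dot N_1\ge-N_1^2$.

Put $w_k=\ln(T^2N_k)$, let $\bar w$ be its mean over $I$, and let $\mathcal D(i)=\sum_{j,\,j+i\in I}(w_{j+i}-w_j)^2$. Divide Eq.~\eqref{wke} by $N_k$ and sum over $k\in I$. Each pair $i<j$ with $j,j+i\in I$ gives the gain $N_i(N_{j+i}/N_j+N_j/N_{j+i})$. The loss is at most $2N_i$ per pair, plus a remainder of at most $2\sum_i(i+1)N_i\le4E$. Since $e^w+e^{-w}-2\ge w^2$,
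\begin{equation}\label{entropy}
|I|\,\frac{d\bar w}{dt}\ge\mathcal J-4E,\qquad\mathcal J=\sum_{i\le\epsilon T}N_i\mathcal D(i).
\end{equation}

The bound $\mathcal D(i)\le CT\mathcal J$ holds for $i=1$ and for at least half of the occupied $i\le\epsilon T$. Let $B$ be the set of these $i$, and let $p=\max B$, so that $p\ge|B|\ge cT$. The Cayley graph of $\mathbb Z/p\mathbb Z$ with generators $\pm B$ is connected. Its diameter is at most $3p/|B|\le C$, because the closed neighbourhoods of every third vertex of a geodesic are disjoint. After adding a bounded number of terms $\pm p$, every positive integer $i\le2RT$ is therefore a signed sum of at most $C$ elements of $B$.

If $j$ and $j+i$ lie in $I$, these steps can be ordered so that the path from $j$ to $j+i$ stays in $I$. While steps of both signs remain, step up from the lower half of $I$ and down from the upper half; the rest of the path is monotone. For given $i$ there are boundedly many orderings. The Cauchy--Schwarz inequality thus gives $\mathcal D(i)\le CT\mathcal J$ for all $i$. Using the occupied frequencies in $I$, we get
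\[
cT(\ln c_0-\bar w)_+^2\le\sum_{k\in I}(w_k-\bar w)^2=\frac1{|I|}\sum_{i\ge1}\mathcal D(i)\le CT\mathcal J .
\]
Equation \eqref{entropy} becomes $T\,d\bar w/dt\ge c(\ln c_0-\bar w)_+^2-C$. This Riccati inequality forces $\bar w(2T)\ge-C$, whatever the value of $\bar w(T)$. Also $\sum_I(w_k)_+\le T^2\sum_IN_k\le ET/\epsilon$. The negative parts of the $w_k$ therefore sum to at most $CT$ at $t=2T$, and Eq.~\eqref{fill} follows from Markov's inequality.

Suppose now that $D=E-E^*=\sum_j(j-r_j)N_j$ stays above some $\delta>0$, and let $t$ be large. By Eq.~\eqref{tight}, frequencies $j>Rt$ contribute at most $\delta/4$ to $D$ if $R$ is large. Those with $j-r_j<4\epsilon t$ contribute at most $\sum_{k\le4\epsilon t+1}G_k$, which by Eq.~\eqref{crude} is at most $\delta/4$ if $\epsilon$ is small. The remaining $j$ carry wave action at least $\delta/(2Rt)$. For each of them, at least $3\epsilon t$ frequencies $i<j$ have $r_i>r_j+\epsilon t$. By Eq.~\eqref{fill}, at least $2\epsilon t$ of these have $N_i\ge\eta/t^2$. Then Eq.~\eqref{lyap} gives $\dot E^*\ge2\delta\epsilon^2\eta/(Rt)$, which contradicts $E^*\le E$. Hence $D\to0$ and $E_\infty=E$.

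This implies Eq.~\eqref{R1}. For $N^*$ it follows from Scheff\'e's lemma, since the rescaled spectrum converges pointwise and its energy converges to $\int xn\,dx$. To pass to $N$, let $m(s)$ be the size of the level set $\{k:N_k>s\}$, and let $q(s)$ be the number of its elements that exceed $m(s)$. Then $\int q^2ds\le D$ and $\int m^2ds\le2E$, so
\[
\sum_kk|N_k-N_k^*|\le D+2\int mq\,ds\le D+2\sqrt{2ED}\to0 .
\]
In particular, Eq.~\eqref{limit} holds with $G$ in place of $G^*$.

\medskip
The decay laws concern frequencies $k\ll t$, which Eq.~\eqref{R1} does not resolve. To reach them we also need a {\em lower comparison principle}.

{\em For each $C_1\ge2$ there is $y_1$, independent of $b$, with the following property. If}
\begin{equation}\label{lowhyp}
g(be^{-y})\ge\Phi(y)+\rho(y)-C_1+1\qquad\text{for all }y\le y_1,
\end{equation}
{\em then there is a constant $C$ with $tG_k^*\ge\hat\Phi_k-C$ for all $k$ and all large $t$.}

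For the proof put $tH=\hat\Phi+\hat\rho-C_1-C_2Z$. Here $C_2$ is an absolute constant, large enough for $C_2\mathcal MZ$ to absorb the term $yk^{-1/2}$ in Eq.~\eqref{res}. The spectrum of $\hat\rho-C_2Z$ is $O(1/k)$, so $Q(\hat\rho-C_2Z)=O(1)$. By Eqs.~\eqref{res} and \eqref{corr} we can choose $y_1$ so that, for $y\ge y_1$,
\begin{align*}
t^2\big(\dot H-Q(H)\big)&\le-\tfrac12\sqrt y+C\ln^2y+C_1<0,\\
t^2\big(\dot H+H/(2t)\big)&\le-\tfrac12\Phi+Cy+C_1<0 .
\end{align*}
Let $\theta(t)=1/(1+\sqrt{t_1/t})$, which satisfies $\dot\theta=\theta(1-\theta)/(2t)$. Then, for $y\ge y_1$,
\begin{equation}\label{sub}
\partial_t(\theta H)-Q(\theta H)=\theta^2\big(\dot H-Q(H)\big)+\theta(1-\theta)\big(\dot H+H/(2t)\big)<0 .
\end{equation}

The spectrum of $tH$ is $(f+\rho'-C_2k^{-\alpha}\ell')/k$. Since $\rho'+\rho''\ge0$ and $\ell''\le\ell'$, it is nonincreasing provided $f\ge3C_2k^{-\alpha}\ell'$ for all real $k\ge1$. This is true for large $t$, because $\ell/\ell'\ge1\vee y$ and either $k$ or $y$ is then large.

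By Eqs.~\eqref{limit} and \eqref{lowhyp}, $G^*>H\vee0\ge\theta H$ in the region $y\le y_1$ for all $t\ge t_0$, if $t_0$ is large. Choose $t_1$ so large that $G^*>\theta H$ for every $k$ at time $t_0$. A first contact could only occur at a frequency $k$ with $y>y_1$. There Eqs.~\eqref{L2} and \eqref{diff} give $Q(G^*)_k\ge Q(\theta H)_k$. By Eqs.~\eqref{super} and \eqref{sub}, and by the continuity of $Q(G^*)_k$ in time, $G_k^*-\theta H_k$ would be increasing just before the contact. This is impossible, so $G^*>\theta H$ for all $t\ge t_0$. As $(1-\theta)\hat\Phi_1\to0$, the principle follows.

Because $g(0+)=\infty$, Eq.~\eqref{lowhyp} holds with $C_1=2$ if $b$ is small. Together with Eq.~\eqref{crude}, this shows that for every $b$ the function $h(y)=g(be^{-y})-\Phi(y)$ satisfies
\begin{equation}\label{hbound}
|h|+|h'|\le C(1+\ell).
\end{equation}
The bound on $h'$ uses $xn(x)\le2[g(x/2)-g(x)]$. Multiplying $b$ by $e^s$ lowers $\liminf_{y\to\infty}h/y$ by $s/\zeta_2$. We now {\em fix} $b$ by requiring
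\begin{equation}\label{fixb}
\liminf_{y\to\infty}h(y)/y=0 .
\end{equation}
Then $b=Eb_*$, where $b_*$ depends only on $F$. For any $\epsilon\in(0,1)$, Eq.~\eqref{lowhyp} holds with $be^{-\epsilon}$ in place of $b$, for all $y$, once $C_1$ is large. Therefore, for large $t$ and with an absolute constant $C$,
\begin{equation}\label{sharplow}
tG_k\ge tG_k^*\ge\hat\Phi_k-C\epsilon\,\ell(y)-C_\epsilon .
\end{equation}

\medskip
It remains to prove an upper bound with the same $b$. Choose $Y_\nu\to\infty$ with $h(Y_\nu)/Y_\nu\to0$. We first show that $h$ is small on long windows around these points:
\begin{equation}\label{window}
h(Y_\nu+z)/Y_\nu\to0\qquad\text{locally uniformly in }z .
\end{equation}
Let $g_0(x)=\Phi(\ln(b/x))$. Equations \eqref{limit} and \eqref{hbound} give $-Q(g)=\Phi+O(y)$. Likewise $-Q(g_0)=\frac12\int f(y-u)f(y-v)\,d\mu_\infty=\Phi+O(y)$. Subtract these relations at $x_\nu=be^{-Y_\nu}$ and use Eq.~\eqref{diff}. The result is
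\[
\int_0^\infty K_\nu(p)h_\nu(p)\,dp=O(1/Y_\nu),\qquad
K_\nu(p)=\frac{x_\nu K^{g+g_0}(x_\nu,px_\nu)}{Y_\nu},\qquad h_\nu(p)=\frac{h(Y_\nu-\ln p)-h(Y_\nu)}{Y_\nu}.
\]
By Eq.~\eqref{hbound} the $h_\nu$ are locally equi-Lipschitz, and
\[
|h_\nu(p)|\le C|\ln p|(1+|\ln p|),\qquad K_\nu(p)\le C\,\frac{1+\big|\ln|1-p|\big|}{|1-p|},\qquad\int_R^\infty K_\nu\,dp\le\frac CR\quad(R\ge2).
\]
By Eq.~\eqref{fixb}, the negative part of $h_\nu$ tends to zero locally uniformly. These bounds show that its integral against $K_\nu$ tends to zero as well. The same must then hold for the positive part. But $K^{g+g_0}\ge K^{g_0}$, so
\[
\liminf_{\nu\to\infty}K_\nu(p)\ge\frac1{\zeta_2}\Big(\frac1{|1-p|}-\frac1{1+p}\Big)>0 .
\]
By Fatou's lemma every locally uniform limit of the $h_\nu$ vanishes, which is Eq.~\eqref{window}.

We use one such window as the boundary of the upper comparison. Fix $\epsilon\in(0,1)$, and set $y_0=Y_\nu$, $z=y-y_0$ and
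\[
\Upsilon=3\epsilon\ell+y_0\big[C_3\sigma(z+M)-\epsilon\sigma(z)\big],\qquad\Xi=\Upsilon-\rho-h .
\]
Take $C_3$ large compared with the constant in Eq.~\eqref{hbound}. Then $\Xi\ge\epsilon y_0$ for $z\le-M$. Next choose $M>0$ with $16C_3e^{-\alpha M}\le\epsilon$. For $z\ge0$ we have $|\sigma'(z+M)|\le4e^{-\alpha M}|\sigma'(z)|$, so Eqs.~\eqref{corr} and \eqref{sigma} give $\Lambda_k\Upsilon\ge0$ there.

For any $M'\ge M$, Eq.~\eqref{window} gives $\Xi\ge\epsilon y_0$ on $|z|\le M'$ when $\nu$ is large. For $z\ge M'$ we still have $\Xi\ge-Cy$. Taking $M'$ large and then $\nu$ large, we obtain for all $y\le y_0$
\begin{equation}\label{avg}
\int_0^\infty\Xi(y+w)\,2e^{-w}(1-e^{-w})\,dw\ge\epsilon y_0-C(y_0+M')e^{-M'}\ge\tfrac12\epsilon y_0 .
\end{equation}
As $t\to\infty$, the sequence $\hat\Phi-\hat\rho+\hat\Upsilon-tG$, evaluated at $k=\lceil tx\rceil$, converges to $\Xi(\ln(b/x))$ in $L^1(0,1)$ and uniformly on $[1,\infty)$. Its average $[\,\cdot\,]_m$ therefore differs by $o(1)$ from the left-hand side of Eq.~\eqref{avg} at $y=\ln(bt/m)$, uniformly in $m\ge bte^{-y_0}$. This verifies Eq.~\eqref{uphyp} for large $t$. Since $\Upsilon-3\epsilon\ell$ is bounded, we conclude that for all $m$
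\begin{equation}\label{sharpup}
t[G]_m\le[\hat\Phi]_m+3\epsilon\,\ell\big(\ln(bt/m)\big)+C_\epsilon .
\end{equation}

The decay laws now follow, because $\epsilon$ is arbitrary. Fix $m$. By Eq.~\eqref{sharplow}, each difference $tG_k-\hat\Phi_k$ with $k\le m$ is at least $-o(\ln t)$. By Eq.~\eqref{sharpup}, an average of these differences with positive weights is at most $o(\ln t)$. Hence
\begin{equation}\label{final}
tG_k=\hat\Phi_k+o(\ln t)\qquad\text{for each fixed }k.
\end{equation}
Taking differences gives $tN_k=f(y)/k+o(\ln t)$, which is Eq.~\eqref{R3}.

For $k=1$ put $Y=\ln(bt)$. Since $f'$ is bounded,
\[
\hat\Phi_1-\Phi(Y)=\sum_{j\ge1}f(Y-\ln j)\Big[\frac1j-\ln\Big(1+\frac1j\Big)\Big]+O(1)=\gamma f(Y)+O(1).
\]
With Eq.~\eqref{expand} this yields
\[
2\zeta_2\,tN(t)=Y^2+2\kappa Y\ln Y+2(\gamma-\kappa)Y+o(Y).
\]
This is Eq.~\eqref{R2}, with $c_*=\ln b_*-\kappa$.

Finally, let $t\to\infty$ at fixed $m/t$ in Eq.~\eqref{sharpup}. The average of $h(y+w)$ with the weight in Eq.~\eqref{avg} is then at most $o(y)$ as $y\to\infty$. Together with Eqs.~\eqref{hbound} and \eqref{fixb}, this gives $h=o(y)$, which is the second relation in Eq.~\eqref{R4}. It implies $\int_x^{\lambda x}F\sim\zeta_2^{-1}\ln\lambda\,\ln(1/x)$ for each $\lambda\ne1$. Since $F$ is monotone, letting $\lambda\to1$ from both sides gives the first relation. The proof is complete.

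\medskip
In summary, decaying 3-wave turbulence with a constant kernel forgets everything about its initial spectrum, to the order computed here, except the energy and the frequency spacing. The scaling hypothesis and the leading decay laws of Ref.~\cite{CK} hold for all data of finite energy. The wave action approaches its leading law slowly, from above, with a relative correction asymptotic to $2\kappa\ln\ln t/\ln t$. The constant $c_*$ is determined by $F$ through Eq.~\eqref{R4}, but we have no closed form for either. Our argument relies on the identities \eqref{L2} and \eqref{concave} for the constant kernel, and we have not addressed other kernels.

\begin{thebibliography}{99}
\bibitem{ZLF} V. E. Zakharov, V. S. L'vov, and G. Falkovich, {\em Kolmogorov Spectra of Turbulence I} (Springer, Berlin, 1992).
\bibitem{FS} G. E. Falkovich and A. V. Shafarenko, J. Nonlinear Sci. {\bf 1}, 457 (1991).
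\bibitem{CN} C. Connaughton and A. C. Newell, Phys. Rev. E {\bf 81}, 036303 (2010); arXiv:0911.0527.
\bibitem{SofferTran} A. Soffer and M.-B. Tran, Commun. Math. Phys. {\bf 376}, 2229 (2020); arXiv:1811.06951.
\bibitem{StaffilaniTran} G. Staffilani and M.-B. Tran, arXiv:2605.10788 (2026).
\bibitem{KV} A. H. M. Kierkels and J. J. L. Vel\'azquez, J. Stat. Phys. {\bf 159}, 668 (2015); {\bf 163}, 1350 (2016), arXiv:1511.01292. Their equation has the weak form \eqref{weak} with an additional weight $(ij)^{-1/2}$, and they study it with convex and concave test functions.
\bibitem{Leyvraz} F. Leyvraz, Phys. Rep. {\bf 383}, 95 (2003).
\bibitem{MP} G. Menon and R. L. Pego, Commun. Pure Appl. Math. {\bf 57}, 1197 (2004).
\bibitem{Con} C. Connaughton, Physica D {\bf 238}, 2282 (2009); arXiv:0905.1589.
\bibitem{CK} C. Connaughton and P. L. Krapivsky, arXiv:0909.5399; Phys. Rev. E {\bf 81}, 035303(R) (2010).
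\bibitem{Talenti} G. Talenti, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 3}, 697 (1976).
\bibitem{KaminVazquez} S. Kamin and J. L. V\'azquez, Rev. Mat. Iberoamericana {\bf 4}, 339 (1988).
\bibitem{OR} S. Osher and J. Ralston, Commun. Pure Appl. Math. {\bf 35}, 737 (1982).
\bibitem{Nash} J. Nash, Amer. J. Math. {\bf 80}, 931 (1958).
\bibitem{HLP} G. H. Hardy, J. E. Littlewood, and G. P\'olya, {\em Inequalities}, 2nd ed. (Cambridge University Press, Cambridge, 1952), Chap.~X, Theorems 372 and 373.
\bibitem{SSV} R. L. Schilling, R. Song, and Z. Vondra\v{c}ek, {\em Bernstein Functions}, 2nd ed. (de Gruyter, Berlin, 2012), Chap.~7 (characterisation of Stieltjes functions).
\end{thebibliography}

\end{document}
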